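\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\a{\alpha} \def\g{\gamma} \def\e{\varepsilon}
\def\la{\lambda} \def\om{\omega} \def\z{\zeta}
\def\D{{\mathbb D}} \def\T{{\mathbb T}} \def\cb{{\mathcal B}}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{defn}{\sc Definition}

\begin{document}
\title[The third coefficient of a zero-free $H^p$ function]
{The Hummel--Scheinberg--Zalcman conjecture for the third coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hummel, Scheinberg, and Zalcman conjectured in 1977 that the Taylor coefficients of a zero-free function in the unit ball of $H^p$, $1<p<\infty$, satisfy $|a_n|\le (2/e)^{1-1/p}$ for $n\ge 1$. This was known for $n=1$ and $n=2$, and for $n=3$ when the coefficients are real. We prove it for $n=3$, for all $p$ and arbitrary complex coefficients, and determine the cases of equality. The proof rests on a reduction, valid for every $n$, to an entropy inequality for a trigonometric polynomial attached to an extremal function. The conjecture for $n\ge 4$ is not settled here.
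\end{abstract}
\maketitle

\section*{Introduction}

\textbf{Formulation of the problem}. Let $\D$ be the unit disk, $\T$ its boundary, and $dm$ the normalized arc length on $\T$. For $1<p<\infty$, let $\cb_p$ consist of the functions $f(z)=\sum_{j\ge0}a_jz^j$ in the Hardy space $H^p$ that have no zeros in $\D$ and satisfy $\|f\|_p\le 1$. Throughout we write
\[
 \a=1-\frac1p\,,\qquad M_n(p)=\sup\{|a_n|\,\colon\,f\in\cb_p\}\,,\quad n\ge1\,.
\]
The function
\begin{equation}\label{model}
 f_{n,p}(z)=\left(\frac{(1+z^n)^2}{2}\right)^{1/p}
 \exp\left(\a\,\frac{z^n-1}{z^n+1}\right)
\end{equation}
belongs to $\cb_p$ and has $a_n=(2/e)^\a$. The \textit{Hummel--Scheinberg--Zalcman conjecture} \cite{HSZ} asserts that $M_n(p)=(2/e)^\a$, and that this value is attained only by the \textit{rotations} $\eta f_{n,p}(\om z)$, $|\eta|=|\om|=1$.

The supremum is attained, by the theorems of Montel and Hurwitz and Fatou's lemma. We call $f\in\cb_p$ \textit{extremal} if $a_n=M_n(p)$. In that case $\|f\|_p=1$, and $\overline{\om}^{\,n}f(\om z)$ is also extremal whenever $|\om|=1$.

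\medskip
\textbf{Significance of the problem}. Without the restriction on zeros the supremum would be $1$, attained by $z^n$. The conjecture thus measures how well a monomial can be imitated by functions that never vanish. For $p=2$, it says that the squared distance in $H^2$ from $z^n$ to the zero-free functions is $1-2/e$.

Letting $p\to\infty$ gives the Krzy\.z conjecture for bounded functions. The conjectured constant is the one that Riesz--Thorin interpolation between $p=1$ and $p=\infty$ would produce. However, the zero-free functions do not form a linear space, and no such deduction is available.

\medskip
\textbf{Brief history of the conjecture}. Brown \cite{Br} proved the case $n=1$, as well as the general case under the hypothesis that $a_j=0$ for $1\le j<(n+1)/2$. Suffridge \cite{Su} proved the case $n=2$, and the case $n=3$ for functions with real coefficients. The survey \cite{BK} discusses this and related problems.

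More is known for $p=\infty$. There the third coefficient was already treated in \cite{HSZ}, and the recent preprints \cite{W} and \cite{X} reach $n=6$ and $n=7$. Krushkal has announced general results by quasiconformal methods; see \cite{Kr} and its references. We have neither verified nor used them, and the limiting case $p=\infty$ is still treated as open in \cite{ILV}.

\medskip
\textbf{Some known qualitative results}. Mart\'{\i}n, Sawyer, Uriarte-Tuero, and Vukoti\'c \cite{MSUV}, building on \cite{HSZ}, studied the bounded problem through the variations $fe^{\e u}$. These attach to an extremal function a non-negative trigonometric polynomial that vanishes at its point masses. Fej\'er's lemma and Carath\'eodory's lemma then give numerous conditions equivalent to the Krzy\.z conjecture. This is the idea that we carry over to $H^p$.

Agler and McCarthy \cite{AM} showed that, when the polynomial has all its zeros on $\T$, the Krzy\.z bound follows from an entropy inequality. That inequality was proved by Lei and Zhang \cite{LZ}, and Zhang \cite{Z} extended it to a comparison of all integral means. The remaining obstacle, for any $p$, is that the polynomial may have zeros off the circle.

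\medskip
\textbf{Contents and organization of the paper}. We add two ingredients to the above.

First, by varying the exponent $p$, we show that it suffices to bound the entropy of the polynomial from below, wherever its zeros lie. Second, we give a criterion for such a bound that allows zeros off the circle. For $n\le 3$ the criterion can be verified from the variational equations.

Section~1 contains these preliminaries, all valid for every $n$. Section~2 contains the main theorem and its proof.

\section{Preliminary results}

\textbf{The structure of extremal functions}. We use three classical facts; see \cite{Du1}, \cite{Du2}, and \cite[Section~1]{MSUV}.
\begin{itemize}
\item A zero-free function in $H^p$ is the product of a unimodular constant, an outer function, and a singular inner function.
\item (Fej\'er) A non-negative trigonometric polynomial of degree $n$ equals $|Q|^2$ on $\T$, where $Q$ is a polynomial of degree $n$ without zeros in $\D$ and $Q(0)>0$.
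\item (Carath\'eodory) If $H$ is analytic in $\D$, $\re H>0$, and $H(0)=1$, then $|H'(0)|\le2$.
\end{itemize}

The form of extremal functions in part (b) below is known; \textit{cf.}\ \cite{Su} and \cite{BK}. We include a proof because we need the equations in part (c). For $y\ge0$ and $k\ge1$, put
\[
 C_k(y)=\cosh ky+\g\sinh ky\,,\qquad \g=\frac1{p-1}>0\,.
\]
Note that $C_k(0)=1$ and that $C_k(y)>1$ for $y>0$.

\begin{prop}\label{prop-var}
Let $f$ be extremal, $M=M_n(p)$, and $T=|f|^p$ on $\T$.
\begin{itemize}
\item[(a)] $T$ is a trigonometric polynomial of degree exactly $n$:
\[
 T(z)=1+\frac2M\,\re\sum_{k=1}^n a_{n-k}\,\overline z^{\,k}\,,\qquad z\in\T\,.
\]
\item[(b)] We have $T=|Q|^2$ and $f=\eta\,Q^{2/p}e^{-\a g}$, where $|\eta|=1$,
\[
 Q(z)=Q(0)\prod_{l=1}^n(1-\overline{\la_l}z)\,,\qquad
 g(z)=\int_\T\frac{\z+z}{\z-z}\,d\mu(\z)\,,
\]
$0<|\la_l|\le1$, and $\mu\ge0$ is carried by those $\la_l$ that lie on $\T$.
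\item[(c)] Writing $\la_l=e^{-y_l+ix_l}$, we have
\begin{equation}\label{sums}
 \sum_{l=1}^n C_k(y_l)\,e^{ikx_l}=k\int_\T\z^k\,d\mu(\z)\,,\qquad 1\le k\le n\,.
\end{equation}
\item[(d)] At least one $\la_l$ lies on $\T$.
\end{itemize}
\end{prop}

\begin{proof}
Let $[z^n]h$ denote the $n$-th Taylor coefficient of $h$. Every zero-free $h\in H^p$ satisfies
\begin{equation}\label{compete}
 \re\,[z^n]h\le M\|h\|_p\,,
\end{equation}
with equality for $h=f$.

(a) Take $h=f\exp(\e cz^k)$, with $c$ complex, $\e$ real, and $k\ge1$. Differentiating \eqref{compete} at $\e=0$ gives
\[
 \re\,(c\,a_{n-k})=M\re\left(c\int_\T Tz^k\,dm\right),
\]
where $a_j=0$ for $j<0$. Since $c$ is arbitrary and $\int T\,dm=1$, this determines all Fourier coefficients of $T$. The degree is $n$ because $a_0\ne0$.

(b) Fej\'er's lemma provides $Q$. The outer factor of $f$ is then $Q^{2/p}$, and we write its singular factor as $e^{-\a g}$. For $\e>-\a$, the function $fe^{-\e g}$ is zero-free and has norm one. Hence $\re\,[z^n](fg)=0$. By (a),
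\[
 \re\,[z^n](fg)=M\lim_{r\to1}\int_\T T(\z)\re g(r\z)\,dm(\z)=M\int_\T T\,d\mu\,.
\]
Thus $\mu$ is carried by the zeros of $T$ on $\T$.

(c) Let $Q^*(z)=Q(0)\prod_l(z-\la_l)$, so that $z^nT=QQ^*$ on $\T$. Part (a) says that
\begin{equation}\label{jet}
 f=M\,QQ^*+O(z^{n+1})\,,\qquad z\to0\,.
\end{equation}Neither side vanishes at the origin. Comparing the coefficients of $z^k$ in the logarithms, for $1\le k\le n$, we find
\[
 2\a k\int_\T\overline\z^{\,k}\,d\mu
 =\sum_{l=1}^n\left(\la_l^{-k}+(2\a-1)\overline{\la_l}^{\,k}\right).
\]
Now use $e^{ky}+(2\a-1)e^{-ky}=2\a\,C_k(y)$ and take complex conjugates.

(d) Otherwise $\mu=0$, and $f$ is analytic and zero-free on the closed disk. We may then take $h=f+\e z^n$ in \eqref{compete} for small real $\e$, which gives
\[
 1=M\re\int_\T|f|^{p-2}\overline f\,z^n\,dm\le M\int_\T|f|^{p-1}\,dm\le M\,.
\]
Since $M\le\|f\|_1\le\|f\|_p=1$, equality in H\"older's inequality forces $|f|=1$ on $\T$. This contradicts (a).
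\end{proof}

\textbf{A criterion for an entropy bound}. For a trigonometric polynomial $T\ge0$ with $\int_\T T\,dm=1$, let
\[
 E(T)=\int_\T T\log T\,dm\,.
\]

\begin{defn}
We call such a polynomial $T$ \emph{balanced} if there are zeros $\z_1,\dots,\z_N\in\T$ of $T$ and positive weights $w_j$ with sum $1$ for which the function
\[
 \chi(z)=\sum_{j=1}^N w_j\,\frac{z}{z-\z_j}
\]
satisfies
\begin{equation}\label{balance}
 \re\int_\T T\chi^2H\,dm\ge0
\end{equation}
for every bounded analytic $H$ in $\D$ with $\re H>0$ and $H(0)=1$.
\end{defn}

The zeros of $T$ on $\T$ have even order, so $T\chi^2$ is bounded there. The first step of the next proof, a comparison with $|1+B|^2$ for a Blaschke product $B$, comes from \cite{LZ}. There $B$ is built from the polar derivative of a polynomial with all its zeros on $\T$.

\begin{lem}\label{lem-ent}
If $T$ is balanced, then $E(T)\ge1-\log2$. Equality is possible only if $T=1+\re(\om z^m)$ with $|\om|=1$ and $m\ge1$.
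\end{lem}

\begin{proof}
We have $\chi(0)=0$ and $\re\chi<1/2$ in $\D$, while $\re\chi=1/2$ on $\T$ away from the poles. Hence $B=\chi/(1-\chi)$ is a finite Blaschke product with $B(0)=0$. The function
\[
 X=\frac1{2|1-\chi|^2}=\frac{|1+B|^2}{2}=1+\re B
\]
therefore has integral $1$ over $\T$. Integrating the inequality $T\log(T/X)\ge T-X$ gives
\begin{equation}\label{gibbs}
 E(T)\ge-\log2-2\int_\T T\log|1-\chi|\,dm\,,
\end{equation}
with equality only if $T=X$.

For $0\le s\le1$, the function $H_s=1/(1-s\chi)$ has positive real part in $\D$, is bounded by $2$, and equals $1$ at the origin. Moreover,
\[
 -\log(1-\chi)=\chi+\int_0^1 s\,\chi^2H_s\,ds\,.
\]
Multiply by $T$, integrate over $\T$, and take real parts. By Fubini's theorem and \eqref{balance},
\[
 -\int_\T T\log|1-\chi|\,dm\ge\int_\T T\re\chi\,dm=\frac12\,.
\]
Together with \eqref{gibbs}, this proves the inequality.

If equality holds, then $\re B=T-1$ on $\T$. So $B$ is a polynomial, and a Blaschke product that is a polynomial is a monomial.
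\end{proof}

\textbf{Polynomials with all zeros on the circle}. Combined with Lemma~\ref{lem-ent}, the next statement recovers the inequality of Lei and Zhang.

\begin{lem}\label{lem-circle}
Let $Q$ be a polynomial of degree $n\ge1$ with all its zeros on $\T$ and $\|Q\|_2=1$. Then $|Q|^2$ is balanced.
\end{lem}

\begin{proof}
Take $\chi=zQ'/(nQ)$. For $Q=\sum c_kz^k$, write $Q_{i,j}=\sum_{i\le k<j}c_kz^k$. Then
\[
 Q\chi=\frac1n\sum_{i=1}^nQ_{i,n+1}\,,\qquad
 Q(1-\chi)=\frac1n\sum_{j=1}^nQ_{0,j}\,.
\]
Since $\overline\chi=1-\chi$ on $\T$, we have $|Q|^2\chi^2=Q\chi\cdot\overline{Q(1-\chi)}$ there. Multiplication by an analytic function $H$ does not lower frequencies. Consequently the integral of $HQ_{i,n+1}\overline{Q_{0,j}}$ vanishes if $j\le i$, and equals that of $H|Q_{i,j}|^2$ if $i<j$. Thus
\[
 \re\int_\T|Q|^2\chi^2H\,dm
 =\frac1{n^2}\sum_{1\le i<j\le n}\int_\T|Q_{i,j}|^2\re H\,dm\ge0\,.\qedhere
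\]
\end{proof}

\textbf{Recognizing the conjectured function}. The following is an $H^p$ counterpart of some of the equivalences in \cite[Theorem~1]{MSUV}. The computation for the last implication is modeled on \cite{AM}.

\begin{prop}\label{prop-equiv}
For an extremal function $f$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a rotation of $f_{n,p}$;
\item[(b)] $a_k=0$ for $1\le k<n$;
\item[(c)] $a_n=2|a_0|$;
\item[(d)] all the points $\la_l$ lie on $\T$.
\end{itemize}
\end{prop}

\begin{proof}
\fbox{(a) $\Rightarrow$ (b):} The function \eqref{model} depends only on $z^n$.

\smallskip
\fbox{(b) $\Rightarrow$ (c):} Here $T=1+(2/M)\re(a_0\overline z^{\,n})$. This is non-negative and, by Proposition~\ref{prop-var}(d), vanishes somewhere on $\T$. Hence $2|a_0|=M$.

\smallskip
\fbox{(c) $\Rightarrow$ (d):} The coefficients of $Q$ satisfy $|c_0c_n|=|a_0|/M=1/2$ and $\sum|c_k|^2=1$. Thus $Q=c_0+c_nz^n$ with $|c_0|=|c_n|$.

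\smallskip
\fbox{(d) $\Rightarrow$ (a):} Now $Q^*$ is a unimodular multiple of $Q$. By \eqref{jet}, the function
\[
 h=\log M+2\a\log Q+\a g
\]
equals an imaginary constant plus $O(z^{n+1})$. Since $T$ has degree $n$, the integral of $T(\z)\re h(r\z)$ over $\T$ vanishes for $0<r<1$. Letting $r\to1$ and using $\int T\,d\mu=0$, we obtain
\[
 \log M=-\a E(T)\,.
\]
Lemmas~\ref{lem-ent} and \ref{lem-circle} give $M\le(2/e)^\a$, and \eqref{model} gives the opposite inequality. So equality holds in Lemma~\ref{lem-ent}, and after a rotation $Q=(1+z^n)/\sqrt2$.

The measure $\mu$ is then carried by the $n$-th roots of $-1$. By \eqref{sums}, its moments of orders $1,\dots,n-1$ vanish and its moment of order $n$ is $-1$. This Vandermonde system has the unique solution in which each root has mass $1/n$. Hence $g=(1-z^n)/(1+z^n)$, which proves (a).
\end{proof}

\textbf{Varying the exponent}. The identity $\log M=-\a E(T)$ used above requires all the $\la_l$ to be unimodular. In its place we now obtain a differential inequality that needs no such assumption. It uses the familiar fact that entropy is the derivative of the $L^p$ norm with respect to the exponent.

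\begin{prop}\label{prop-exp}
Fix $n\ge1$. Suppose that for every $p\in(1,\infty)$ some extremal function satisfies $E(|f|^p)\ge1-\log2$. Then $M_n(p)=(2/e)^{1-1/p}$ for every such $p$, and every extremal function satisfies $E(|f|^p)\le1-\log2$.
\end{prop}

\begin{proof}
Put $c_0=1-\log2$ and $L(\a)=\log M_n(p)$ for $0<\a<1$. The function $L$ is non-increasing, and $-c_0\a\le L(\a)\le0$.

Let $f$ be extremal for $p$ and let $T=|f|^p$. For small $\e>0$, define $p'<p$ by $1/p'=1/p+\e$. Since $T$ is bounded and has integral $1$,
\[
 \log\|f\|_{p'}=\frac1{p'}\log\int_\T T^{p'/p}\,dm=-\e E(T)+o(\e)\,.
\]
As $f/\|f\|_{p'}$ belongs to $\cb_{p'}$, it follows that
\begin{equation}\label{dini}
 L(\a-\e)\ge L(\a)+\e E(T)+o(\e)\,,\qquad \e\to0^+\,.
\end{equation}

Suppose that $L(\a_0)>-c_0\a_0$ for some $\a_0$. Choose $c\in(0,c_0)$ so that $\delta=L(\a_0)+c\a_0$ is positive, and let
\[
 \a_1=\inf\{\a\in(0,1)\,\colon\,L(\a)+c\a\ge\delta\}\,.
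\]
Because $L\le0$, we have $\a_1\ge\delta/c>0$. Because $L$ is non-increasing, $L(\a_1)+c\a_1\ge\delta$. Now apply \eqref{dini} at $\a_1$ to an extremal function with $E(T)\ge c_0$. For small $\e>0$ we get
\[
 L(\a_1-\e)+c(\a_1-\e)\ge\delta+\e(c_0-c)+o(\e)>\delta\,,
\]
contrary to the definition of $\a_1$.

Hence $L(\a)=-c_0\a$ for all $\a$. Substituting this into \eqref{dini} shows that $E(T)\le c_0$ for every extremal function.
\end{proof}

\section{The main result and its proof}

Let us collect what is needed from the previous section. For an extremal function $f$, let $d$ be the number of the points $\la_1,\dots,\la_n$ that lie inside $\D$, counted with multiplicity. Then:
\begin{itemize}
\item[(i)] $0\le d\le n-1$, and the equations \eqref{sums} hold;
\item[(ii)] if $d=0$, then $T=|f|^p$ is balanced;
\item[(iii)] replacing $f$ by $\overline\om^{\,n}f(\om z)$ rotates $T$, $\mu$, and the $\la_l$ together, and does not affect whether $T$ is balanced.
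\end{itemize}

\begin{thm}\label{thm-main}
\emph{(I)} Let $n\ge1$. If $|f|^p$ is balanced for every $p\in(1,\infty)$ and every extremal function $f$, then the Hummel--Scheinberg--Zalcman conjecture holds for this $n$ and all $p$, including the statement on equality.

\smallskip\noindent
\emph{(II)} This hypothesis is satisfied for $n\le3$. In particular, if $1<p<\infty$ and $f=\sum a_jz^j\in H^p$ has no zeros in $\D$, then
\[
 |a_3|\le\left(\frac2e\right)^{1-1/p}\|f\|_p\,,
\]
with equality if and only if $f(z)=c\,f_{3,p}(\om z)$ for some $c\ne0$ and $|\om|=1$.
\end{thm}

\textbf{Some remarks}.
\begin{itemize}
\item The cases $n=1$ and $n=2$ are due to Brown and Suffridge. They take only a few lines here, so we include them.
\item Letting $p\to\infty$ gives another proof of the bound $|a_3|\le2/e$ from \cite{HSZ}.
\item The equations \eqref{sums} do have solutions with $d>0$. We do not solve them. We extract only enough information on the signs and sizes of the $\cos x_l$ to verify \eqref{balance}.
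\end{itemize}

\begin{proof}
\underline{\textbf{Part (I)}}. By Lemma~\ref{lem-ent}, every extremal function satisfies $E(T)\ge1-\log2$. Proposition~\ref{prop-exp} then gives $M_n(p)=(2/e)^\a$ and $E(T)=1-\log2$. By the statement on equality in Lemma~\ref{lem-ent}, all zeros of $Q$ lie on $\T$. Proposition~\ref{prop-equiv} now shows that $f$ is a rotation of $f_{n,p}$.

\medskip
\underline{\textbf{Part (II)}}. By (i) and (ii), three cases remain. In each of them $H=1+H_1z+\cdots$ is a test function for \eqref{balance}, so $|H_1|\le2$ by Carath\'eodory's lemma. The letter $\kappa$ denotes a positive constant.

\medskip
\fbox{$n=2$, $d=1$:} Rotate so that $\la_2=1$. Then $\mu$ is a point mass $\rho\ge0$ at $1$. For $k=1$, equation \eqref{sums} reads $C_1(y_1)e^{ix_1}=\rho-1$. The right-hand side is real and at least $-1$, while $C_1(y_1)>1$. Hence $e^{ix_1}=1$, that is, $\la_1>0$.

Take $\chi=z/(z-1)$. On $\T$ we have
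\begin{equation}\label{one-pole}
 |z-1|^2\chi^2=-z\,.
\end{equation}
Thus $T\chi^2=-\kappa z|z-\la_1|^2$, and $\int_\T T\chi^2H\,dm=\kappa\la_1>0$.

\medskip
\fbox{$n=3$, $d=1$:} Rotate so that the two unimodular points are $e^{\pm i\theta}$; they may coincide. Put $c=\cos\theta$, denote the interior point by $\la=e^{-y+ix}$, and abbreviate $C_k=C_k(y)$. We claim that
\begin{equation}\label{sign}
 c\cos x\ge0\,.
\end{equation}

Let $m_k=\int\z^k\,d\mu$. Then $m_0$ is real, and \eqref{sums} says that
\[
 m_k=\frac1k\left(C_ke^{ikx}+2\cos k\theta\right),\qquad k=1,2,3\,.
\]
Since $\mu$ is carried by the zeros of $\z^2-2c\z+1$, we also have
\begin{equation}\label{rec}
 m_2-2c\,m_1+m_0=0\,,\qquad m_3-2c\,m_2+m_1=0\,.
\end{equation}
The imaginary part of the first relation is
\[
 \sin x\,\left(C_2\cos x-2c\,C_1\right)=0\,.
\]
If $\sin x\ne0$, then $c\cos x=2c^2C_1/C_2\ge0$, as claimed.

Suppose that $\sin x=0$. Rotation by $\pi$ changes the signs of both $c$ and $\cos x$, so we may assume that $x=0$. The second relation in \eqref{rec} becomes
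\[
 \frac{C_3}3+C_1-c\,C_2+2c-\frac43c^3=0\,.
\]
If $c$ were negative, the left-hand side would be at least $\frac43+c-\frac43c^3\ge\frac13$. Hence $c\ge0$, and \eqref{sign} is proved.

Now give the two unimodular points equal weights:
\[
 \chi(z)=\frac{z(z-c)}{z^2-2cz+1}\,.
\]
On $\T$ we have $T=\kappa|z^2-2cz+1|^2|z-\la|^2$ and $|z^2-2cz+1|^2=(z^2-2cz+1)^2/z^2$. Therefore
\[
 T\chi^2=\kappa\,(z-c)^2\left(1+|\la|^2-\overline\la z-\la\overline z\right).
\]
Only the constant term and the coefficient of $\overline z$ contribute to \eqref{balance}. Using \eqref{sign}, we obtain
\begin{align*}
 \re\int_\T T\chi^2H\,dm
 &=\kappa\left(c^2(1+|\la|^2)+2c\re\la-c^2\re(\la H_1)\right)\\
 &\ge\kappa\left(c^2(1-|\la|)^2+2c\re\la\right)\ge0\,.
\end{align*}

\medskip
\fbox{$n=3$, $d=2$:} Rotate so that $\la_3=1$. Then $\mu$ is a point mass $\rho\ge0$ at $1$, and \eqref{sums} reads
\begin{equation}\label{two}
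 C_k(y_1)e^{ikx_1}+C_k(y_2)e^{ikx_2}=k\rho-1\,,\qquad k=1,2,3\,,
\end{equation}
with $y_1,y_2>0$. Write $c_l=\cos x_l$. We claim that
\begin{equation}\label{half}
 c_1>\frac12\quad\text{and}\quad c_2>\frac12\,.
\end{equation}
Taking imaginary parts in \eqref{two} gives
\begin{equation}\label{imag}
 C_k(y_1)\sin kx_1=-C_k(y_2)\sin kx_2\,,\qquad k=1,2,3\,.
\end{equation}
In particular, $\sin x_1$ and $\sin x_2$ vanish together.

Suppose first that both vanish. If \eqref{half} fails, we may assume that $c_2=-1$. Subtracting twice the equation \eqref{two} for $k=1$ from the one for $k=2$, we get
\[
 \bigl(C_2(y_1)-2c_1C_1(y_1)\bigr)+\bigl(C_2(y_2)+2C_1(y_2)\bigr)=1\,.
\]
The second bracket exceeds $3$. The first is at least $-1$, because $c_1\le1$ and
\[
 C_2(y)-2C_1(y)=2(\cosh y-1)(\cosh y+\g\sinh y)-1\ge-1\,.
\]
This is a contradiction, so \eqref{half} holds in this situation.

Suppose next that neither sine vanishes. Divide the equations \eqref{imag} for $k=2$ and $k=3$ by the one for $k=1$. This shows that $c_1$ is a positive multiple of $c_2$, and that $4c_1^2-1$ is a positive multiple of $4c_2^2-1$. There are two possibilities.

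Assume that $c_1,c_2\le0$. The real part of \eqref{two} for $k=1$ gives $|c_1|+|c_2|\le1-\rho\le1$. So one of the numbers $4c_l^2-1$ is non-positive, and hence both are. The real part of \eqref{two} for $k=2$ now yields
\[
 1\ge1-2\rho=\sum_{l=1}^2C_2(y_l)(1-2c_l^2)\ge\frac{C_2(y_1)+C_2(y_2)}2>1\,,
\]
which is impossible.

Therefore $c_1,c_2>0$. The equation for $k=1$ then gives $\rho>1$, and the equation for $k=3$ gives
\[
 \sum_{l=1}^2C_3(y_l)\,c_l\,(4c_l^2-3)=3\rho-1>0\,.
\]
So one of the numbers $4c_l^2-1$ is positive, and hence both are. This completes the proof of \eqref{half}.

Finally, put $b_l=\cosh y_l$. For $z=e^{it}$ we have
\[
 T=\kappa\,|z-1|^2\,T_1\,,\qquad
 T_1=\bigl(b_1-\cos(t-x_1)\bigr)\bigl(b_2-\cos(t-x_2)\bigr)\,.
\]
The polynomial $T_1$ has degree two, and
\[
 \int_\T T_1z\,dm=-\frac{b_2e^{ix_1}+b_1e^{ix_2}}2\,,\qquad
 \int_\T T_1z^2\,dm=\frac{e^{i(x_1+x_2)}}4\,.
\]
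Take $\chi=z/(z-1)$ again. By \eqref{one-pole} and \eqref{half},
\[
 \re\int_\T T\chi^2H\,dm=-\kappa\re\int_\T T_1zH\,dm
 \ge\kappa\left(\frac{b_2c_1+b_1c_2}2-\frac{|H_1|}4\right)>0\,.
\]
Thus $T$ is balanced in every case, and the theorem follows from Part (I).
\end{proof}

\textbf{Closing remarks}.
\begin{itemize}
\item For $n\ge4$, Theorem~\ref{thm-main} reduces the conjecture to showing that the polynomial attached to an extremal function is balanced. We have not been able to prove this when $d>0$.
\item In that reduction the exponent enters only through the parameter $\g>0$ in \eqref{sums}. The proof for $n\le3$ used nothing about $\g$ except its sign.
\item Equal weights $w_j$ were sufficient above. For larger $n$ we expect that the weights will have to reflect the positions of the interior points $\la_l$.
\end{itemize}

\begin{thebibliography}{MSUV}

\bibitem[AM]{AM} J. Agler and J. E. McCarthy, The Krzy\.z conjecture and an entropy conjecture, \textit{J. Anal. Math.} \textbf{144} (2021), 207--226.

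\bibitem[BK]{BK} C. B\'en\'eteau and D. Khavinson, A survey of certain extremal problems for non-vanishing analytic functions, in: \textit{Complex and Harmonic Analysis}, DEStech Publ., Lancaster, PA, 2007, 45--61.

\bibitem[Br]{Br} J. E. Brown, On a coefficient problem for nonvanishing $H^p$ functions, \textit{Complex Variables Theory Appl.} \textbf{4} (1985), 253--265.

\bibitem[Du1]{Du1} P. L. Duren, \textit{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem[Du2]{Du2} P. L. Duren, \textit{Univalent Functions}, Springer-Verlag, New York, 1983.

\bibitem[HSZ]{HSZ} J. A. Hummel, S. Scheinberg, and L. Zalcman, A coefficient problem for bounded nonvanishing functions, \textit{J. Analyse Math.} \textbf{31} (1977), 169--190.

\bibitem[ILV]{ILV} S. M. Instanes, A. Llinares, and D. Vukoti\'c, On extremal problems related to the Krzy\.z conjecture, preprint, 2026, arXiv:2610.23817.

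\bibitem[Kr]{Kr} S. L. Krushkal, Quasiconformal deformations preserving Hilbert's norm and their applications, preprint, 2026, arXiv:2605.19103.

\bibitem[LZ]{LZ} J. Lei and T. Zhang, Proof of the Agler--McCarthy entropy conjecture, preprint, 2026, arXiv:2605.03949.

\bibitem[MSUV]{MSUV} M. J. Mart\'{\i}n, E. T. Sawyer, I. Uriarte-Tuero, and D. Vukoti\'c, The Krzy\.z conjecture revisited, \textit{Adv. Math.} \textbf{273} (2015), 716--745.

\bibitem[Su]{Su} T. J. Suffridge, Extremal problems for nonvanishing $H^p$ functions, in: \textit{Computational Methods and Function Theory}, Lecture Notes in Math. \textbf{1435}, Springer, Berlin, 1990, 177--190.

\bibitem[W]{W} Wikstr\"om, A computer-assisted proof of Krzy\.z's conjecture for the sixth coefficient, preprint, 2026, arXiv:2610.15206.

\bibitem[X]{X} X. Xie, Krzy\.z's conjecture for the seventh coefficient, preprint, 2026, arXiv:2611.00397.

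\bibitem[Z]{Z} T. Zhang, Baernstein's quasi-norm monotonicity conjecture for polynomials with unimodular zero, preprint, 2026, arXiv:2610.02009.

\end{thebibliography}
\end{document}
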